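\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\cat}{{}^\frown}

\title{Induced subdivisions in graphs with\\ uncountable chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott proved that a graph with bounded clique number and large enough chromatic number contains an induced subdivision of any given finite tree, and conjectured the same with any finite graph in place of the tree. We study the infinite forms of these statements. First, we find all countable forests that have an induced subdivision in every graph with uncountable chromatic number and no infinite clique: they are the forests of caterpillars with no double ray. Second, if the clique number is finite, every locally finite forest with no double ray has an induced subdivision. Third, for every cardinal there is a graph of larger chromatic number whose finite induced subgraphs are all Burling graphs. So Scott's conjecture fails at every cardinal, and for exactly the same graphs as in the finite case. On the other hand, intersection graphs of arcs in the plane with no infinite clique are countably colourable.
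\end{abstract}

\section{Introduction}

Graphs in this paper are simple and may be infinite, and we work in ZFC. We write $\chi(G)$ for the chromatic number of $G$. A graph has {\em finite clique number} if some integer bounds the sizes of its cliques; this is stronger than having no infinite clique. A {\em subdivision} of $H$ is obtained by replacing the edges of $H$ with internally disjoint finite paths of positive length. We say $G$ {\em contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$. A {\em ray} is a one-way infinite path, and a {\em double ray} is a two-way infinite path.

Which subdivisions are forced by large chromatic number? For finite graphs, the first general answer was given by Scott:

\begin{thm}\label{scott}
{\rm\cite{scott}} For every finite tree $T$ and integer $k$ there exists $c$ such that every finite graph with clique number at most $k$ and chromatic number more than $c$ contains a subdivision of $T$.
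\end{thm}

He conjectured that $T$ could be replaced by any finite graph. This is true for cycles~\cite{longholes} and for banana trees~\cite{banana}, but Pawlik et al.~\cite{pawlik} disproved it in general. They showed that the graphs $B_1,B_2,\ldots$ of Burling~\cite{burling}, which are triangle-free and have unbounded chromatic number, are intersection graphs of line segments in the plane. An induced subgraph of some $B_k$ is called a {\em Burling graph}. By a recent result of Walczak, which builds on work of Abrishami et al.~\cite{abrishami}, there are essentially no other counterexamples:

\begin{thm}\label{walczak}
{\rm\cite[Corollary 3]{walczak}} For every finite graph $H$ and integer $k\ge1$ there exists $c$ such that every finite graph with clique number at most $k$ and chromatic number more than $c$ contains either $B_k$ or a subdivision of $H$.
\end{thm}

What happens when the chromatic number is uncountable? For subgraphs that need not be induced, Halin~\cite{halin} proved that there is always a subdivision of the countably infinite complete graph. For induced subgraphs there are three questions:
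\begin{itemize}
\item does \ref{scott} survive if we only exclude infinite cliques?
\item does it extend to infinite trees?
\item does Scott's conjecture become true if the chromatic number is a large enough cardinal?
\end{itemize}
The third is not unreasonable, because finite constructions often have no uncountable counterpart. For instance, Erd\H{o}s and Hajnal~\cite{eh} showed that every graph with uncountable chromatic number has a cycle of length four. We have not seen these questions in print, and none of them is answered by the finite theorems and compactness. We will settle the first and the third, and part of the second.

Let $Y$ be the tree obtained from $K_{1,3}$ by subdividing each edge once. A {\em caterpillar} is a tree that does not contain $Y$; equivalently, its non-leaf vertices form a path, possibly null or infinite. Our first theorem answers the first question, for all countable forests:

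\begin{thm}\label{main1}
For a countable forest $F$, the following are equivalent:
\begin{itemize}
\item every graph with uncountable chromatic number and no infinite clique contains a subdivision of $F$;
\item every component of $F$ is a caterpillar with no double ray.
\end{itemize}
\end{thm}

In particular \ref{scott} fails in this setting, already for a tree with seven vertices, and hence so does the Gy\'arf\'as--Sumner conjecture. The next result shows that the failure needs large complete multipartite graphs. It also extends \ref{scott} to a class of infinite trees.

\begin{thm}\label{main2}
Let $G$ have uncountable chromatic number and no infinite clique, and suppose that $G$ does not contain every finite complete multipartite graph. (For instance, $G$ might have finite clique number.) Then $G$ contains a subdivision of every countable, locally finite forest with no double ray.
\end{thm}

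We do not know whether double rays can be allowed here. The answer to the third question is no:

\begin{thm}\label{main3}
For every infinite cardinal $\kappa$ there is a graph with at most $2^\kappa$ vertices and chromatic number more than $\kappa$, such that all its finite induced subgraphs are Burling graphs.
\end{thm}

With \ref{walczak}, this tells us exactly which finite graphs satisfy Scott's conjecture at each cardinal:

\begin{thm}\label{classify}
Let $H$ be a finite graph and let $\kappa$ be an infinite cardinal. Every graph with finite clique number and chromatic number more than $\kappa$ contains a subdivision of $H$ if and only if some subdivision of $H$ is a Burling graph.
\end{thm}

The construction of~\cite{pawlik} also answered a question of Erd\H{o}s, who had asked whether triangle-free intersection graphs of segments have bounded chromatic number. Despite \ref{main3}, the infinite form of that question has the opposite answer:

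\begin{thm}\label{main4}
If the intersection graph of a family of arcs in the plane has no infinite clique, then its chromatic number is countable.
\end{thm}

We prove \ref{main1} in section 3, \ref{main2} in sections 4 and 5, \ref{main3} and \ref{classify} in section 6, and \ref{main4} in section 7.

\section{Small sets}

Let $G$ be a graph. The set of neighbours of a vertex $v$ is denoted by $N(v)$. For $X\subseteq V(G)$, $N[X]$ is the set of vertices that belong to $X$ or have a neighbour in $X$. We say $X$ is {\em connected} if $G[X]$ is, and the {\em components} of $X$ are the vertex sets of the components of $G[X]$. Two sets are {\em anticomplete} if they are disjoint and no edge joins them.

Let us call $X$ {\em small} if $\chi(G[X])$ is countable, and {\em large} otherwise. We will use the following without further comment:
\begin{itemize}
\item a union of countably many small sets is small; and
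\item the union of all the small components of a set is small, so every large set has a large component.
\end{itemize}
We say $G$ is {\em locally small} if $N(v)$ is small for every vertex $v$. In that case $N[X]$ is small for every countable set $X$.

\begin{thm}\label{local}
Every graph with uncountable chromatic number and no infinite clique has a locally small induced subgraph with uncountable chromatic number.
\end{thm}
\Proof Let $X_1=V(G)$. If $X_i$ is large and $G[X_i]$ is not locally small, choose $v_i\in X_i$ such that $X_{i+1}=X_i\cap N(v_i)$ is large. The vertices $v_1,v_2,\ldots$ are pairwise adjacent, so the process stops. This proves \ref{local}.~\bbox

The next observation reduces our problems from forests to trees.

\begin{thm}\label{union}
Let $G$ be locally small, with uncountable chromatic number, and let $F$ be a countable forest. Suppose that $G[X]$ contains a subdivision of $T$, for every large set $X$ and every component $T$ of $F$. Then $G$ contains a subdivision of $F$.
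\end{thm}
\Proof Find subdivisions of the components one at a time. At each stage the set $A$ of vertices used so far is countable, so $V(G)\setminus N[A]$ is large, and we look for the next one there.~\bbox

Let us say a {\em lead} is a pair $(v,C)$, where $C$ is large and connected, and $v\notin C$ has a neighbour in $C$. This is the configuration maintained in Gy\'arf\'as' path argument~\cite{gyarfas}. Every graph with uncountable chromatic number has a lead: choose a vertex $v$ in a large component $K$, and let $C$ be a large component of $K\setminus\{v\}$.

\section{Caterpillars}

We begin with the necessity in \ref{main1}. The example is the incomparability graph of a partial order due to Perles~\cite{perles}.

\begin{thm}\label{perles}
For every infinite cardinal $\kappa$ there is a graph with chromatic number more than $\kappa$ and no infinite clique, that contains neither $Y$ nor a double ray.
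\end{thm}
\Proof Order $\kappa^+\times\kappa^+$ coordinatewise. This partial order has no infinite descending chain. Let $G$ be the graph on $\kappa^+\times \kappa^+$ in which two vertices are adjacent if they are incomparable. In a clique the first coordinates are distinct, and the second coordinates decrease as the first increase; so all cliques are finite.

Suppose $G$ is coloured with $\kappa$ colours. For each $a<\kappa^+$, some colour $c(a)$ is given to $(a,b)$ for unboundedly many $b$. Choose $a<a'$ with $c(a)=c(a')$. Choose $b'$ such that $(a',b')$ has this colour, and then $b>b'$ such that $(a,b)$ has it too. These two vertices are adjacent, a contradiction. Thus $\chi(G)>\kappa$.
\\
\\
(1) {\em If $P,Q$ are nonempty, connected and anticomplete, then either every member of $P$ is below every member of $Q$, or vice versa.}
\\
\\
Every member of $P$ is comparable with every member of $Q$. A vertex cannot lie between two adjacent vertices in the order, since they are incomparable. So the direction of the comparison does not change when we move along an edge of $P$ or of $Q$. This proves (1).

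\bigskip

Suppose that $G$ contains $Y$. Its three leaves are pairwise comparable, say $a<b<c$. The path of $Y$ between $a$ and $c$ is anticomplete to $\{b\}$, contrary to (1).

Now suppose that $v_i\;(i\in\mathbb{Z})$ are the vertices of an induced double ray, in order. By (1) and the symmetry, we may assume that $v_i<v_1$ for all $i\le-1$. For each $i\le -1$, apply (1) to $\{v_i\}$ and $\{v_j:j\ge i+2\}$. The second set contains $v_1$, so $v_i<v_{i+2}$. But then $v_1>v_{-1}>v_{-3}>\cdots$, which is impossible. This proves \ref{perles}.~\bbox

For the converse we need a lemma. Its proof uses the standard device of passing to a countable set that reflects the finite configurations of the graph.

\begin{thm}\label{step}
Let $G$ be locally small, with no infinite clique, and let $(v,C)$ be a lead. Then there are an induced path $P$ of $G[C\cup\{v\}]$ from $v$ to some vertex $x$ (possibly $x=v$), an infinite stable set $L\subseteq C$, and a lead $(w,C')$ with $C'\cup\{w\}\subseteq C$, such that
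\begin{itemize}
\item $V(P)$, $L$ and $\{w\}$ are pairwise disjoint, and $w$ has no neighbour in $L$;
\item $x$ is the unique neighbour in $P$ of each vertex in $L\cup\{w\}$; and
\item $C'$ is anticomplete to $V(P)\cup L$.
\end{itemize}
\end{thm}
\Proof Let $W=C\cup\{v\}$. If $F\subseteq W$ is finite, say two vertices in $W\setminus F$ are {\em alike over $F$} if they have the same neighbours in $F$. This is an equivalence relation with finitely many classes. There is a countable connected set $M\subseteq W$ containing $v$, such that for every finite $F\subseteq M$, every class over $F$ has a member in $M$. (Start with $\{v\}$, and alternately add representatives of classes and paths of $G[W]$ to $v$, for $\omega$ steps.) Taking $F=\{v\}$ shows that $M\cap C\ne\emptyset$.

Since $N[M]$ is small, $C\setminus N[M]$ has a large component $C'$. Since $C$ is connected and $C'\neq C$, some $w\in C\setminus C'$ has a neighbour in $C'$. It follows that $w\in N[M]$; and $w\notin M$, because $M$ is anticomplete to $C'$. Let $P$ be a shortest path of $G[M]$ from $v$ to a neighbour of $w$, and let $x$ be its last vertex. Then $P$ is induced, and $x$ is the only neighbour of $w$ in $P$.

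For $i=1,2,\ldots$ in turn, choose $w_i\in M$ such that $w_i$ and $w$ are alike over $V(P)\cup\{w_1,\ldots,w_{i-1}\}$. These vertices are distinct and not in $P$, and $x$ is the only neighbour of each of them in $P$. For $i<j$, $w_i$ is adjacent to $w_j$ if and only if it is adjacent to $w$. Hence those adjacent to $w$ form a clique, which is finite, and the others form an infinite stable set $L$. Since $V(P)\cup L\subseteq M$, it is anticomplete to $C'$. This proves \ref{step}.~\bbox

\noindent{\bf Proof of \ref{main1}.}\ \ If $F$ contains $Y$ or a double ray, then so does every subdivision of $F$. Thus the first statement implies the second, by \ref{perles}.

For the converse, let $\Gamma$ be obtained from a ray by giving each of its vertices $\aleph_0$ new neighbours of degree one. Every countable caterpillar with no double ray is a subtree of $\Gamma$. By \ref{local} and \ref{union}, it is enough to show that every locally small graph with uncountable chromatic number and no infinite clique contains a subdivision of $\Gamma$.

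Choose a lead $(v_1,C_1)$. For $i=1,2,\ldots$, apply \ref{step} to $(v_i,C_i)$, obtaining $P_i,x_i,L_i$ and a lead $(v_{i+1},C_{i+1})$. Everything chosen at later steps lies in $C_{i+1}\cup\{v_{i+1}\}$, and the only edge between this set and $V(P_i)\cup L_i$ is $x_iv_{i+1}$. So the union of the sets $V(P_i)\cup L_i$ induces a ray through $x_1,x_2,\ldots$, with infinitely many leaves attached to each $x_i$. It therefore contains a subdivision of $\Gamma$. This proves \ref{main1}.~\bbox

\section{Dominating an ultrafilter}

To build a tree that is not a caterpillar, we have to finish one branch and then return to begin another. The danger is that a vertex of the first branch may be adjacent to all the vertices that we could use for the second. In this section we arrange that the vertices which do this form a small set.

If $p$ is an ultrafilter on $V(G)$, let
$$D(p)=\{u\in V(G): N(u)\in p\}.$$
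We say $G$ is {\em tame} if $D(p)$ is small for every ultrafilter $p$ on $V(G)$. Tame graphs are locally small, as we see by taking $p$ to be principal.

\begin{thm}\label{tame}
Let $G$ have uncountable chromatic number and no infinite clique. Then either $G$ has a tame induced subgraph with uncountable chromatic number, or $G$ contains every finite complete multipartite graph.
\end{thm}
\Proof By \ref{local} we may assume that $G$ is locally small.
\\
\\
(1) {\em $D(p)\notin p$ for every ultrafilter $p$ on $V(G)$.}
\\
\\
Suppose that $D(p)\in p$. If $v_1,\ldots,v_n\in D(p)$, then $D(p)\cap N(v_1)\cap\cdots\cap N(v_n)$ belongs to $p$, and so we can choose $v_{n+1}$ in this set. This yields an infinite clique, and so proves (1).

\bigskip

Suppose that no large set induces a tame graph, and let $t\ge1$. Let $X_1=V(G)$. For $i=1,\ldots,t$, since $G[X_i]$ is not tame, there is an ultrafilter $p_i$ on $V(G)$ with $X_i\in p_i$, such that $X_{i+1}=X_i\cap D(p_i)$ is large. Since $G$ is locally small, $p_i$ is not principal.

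For $i=t,t-1,\ldots,1$ in this order, we choose a set $A_i$ of $t$ vertices in $X_i\setminus D(p_i)$, one vertex at a time. Each new vertex is to be adjacent to all of $A_{i+1}\cup\cdots\cup A_t$, and different from and nonadjacent to the vertices already in $A_i$. By (1), $X_i\setminus D(p_i)\in p_i$. The sets $A_{i+1},\ldots,A_t$ are included in $X_{i+1}\subseteq D(p_i)$, and the vertices already in $A_i$ are not in $D(p_i)$. So each of our finitely many requirements defines a member of $p_i$, and the choice is possible.

The union of $A_1,\ldots,A_t$ induces a complete $t$-partite graph with parts of size $t$. Since $t$ was arbitrary, this proves \ref{tame}.~\bbox

\section{Trees with no double ray}

Let $v$ be a vertex of a connected graph, and let $L_i$ be the set of vertices at distance $i$ from $v$. We call the sets $L_i$ the {\em levels} from $v$. A path is {\em vertical} if it has at most one vertex in each level. The following is an infinite version of a lemma of Scott and Seymour~\cite[2.2]{banana}, adapted so that the star is joined to $v$.

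\begin{thm}\label{star}
Let $G$ be connected, with no infinite clique, and let $L_0,L_1,\ldots$ be the levels from a vertex $v$. Let $k,m\ge1$, and let $h_1,h_2,\ldots\in L_m$ be distinct. Then there exist $j<m$, a vertex $u\in L_j$, a vertical path from $v$ to $u$, and vertical paths from $u$ to $k$ of the vertices $h_n$, such that these $k+1$ paths are pairwise disjoint except for $u$, and their union is an induced subgraph of $G$.
\end{thm}
\Proof For each $n$, choose a vertical path from $v$ to $h_n$, and let $y_n^i$ be its vertex in $L_i$. By Ramsey's theorem we may pass to an infinite subsequence such that, for all $i,i'$, whether $y_a^i$ and $y_b^{i'}$ are equal, adjacent or neither is the same for all $a<b$. There is no infinite clique, so for each $i$ the vertices $y_n^i$ are either all equal, or pairwise distinct and nonadjacent. The latter holds when $i=m$.

Say $i<m$ is {\em busy} if one of the following holds for all $a<b$:
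\begin{itemize}
\item $y_a^i=y_b^i$;
\item $y_a^i$ is adjacent to $y_b^{i+1}$; or
\item $y_b^i$ is adjacent to $y_a^{i+1}$.
\end{itemize}
Then $0$ is busy. Choose a busy $j$ as large as possible. It follows that the paths $Q_n$ with vertices $y_n^{j+1},\ldots,y_n^m$ are pairwise anticomplete.

In the first two cases let $u=y_1^j$, and select $Q_2,\ldots,Q_{k+1}$. In the third let $u=y_{k+1}^j$, and select $Q_1,\ldots,Q_k$. Then $u$ is adjacent to the first vertex of each selected path, and to none of its other vertices. Take a vertical path from $v$ to $u$. Its vertices different from $u$ lie in $L_0\cup\cdots\cup L_{j-1}$, and so have no neighbours in the selected paths. This proves \ref{star}.~\bbox

Now we come to the main step. It makes a lead branch into $k$ new leads, in such a way that we can build something finite on each of the first $k-1$, and continue without restriction from the last.

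\begin{thm}\label{branch}
Let $G$ be tame, with no infinite clique, and for each lead $(h,B)$ let a finite set $F(h,B)\subseteq B$ be given. Let $(v,C)$ be a lead, and let $k\ge1$. Then there exist leads $(h_1,B_1),\ldots,(h_k,B_k)$ with $B_1,\ldots,B_k\subseteq C$, and an induced subgraph $S$ of $G[C\cup\{v\}]$, with the following properties. Let $F_i=F(h_i,B_i)$ for $i<k$, and let $F_k=B_k$. Then
\begin{itemize}
\item $S$ is the union of a path from $v$ to some vertex $u$ (possibly $u=v$), and $k$ paths of positive length from $u$ to $h_1,\ldots,h_k$, all pairwise disjoint except for $u$;
\item $F_1,\ldots,F_k$ are pairwise anticomplete, and disjoint from $V(S)$; and
\item for $1\le i\le k$, no vertex of $S$ except $h_i$ has a neighbour in $F_i$.
\end{itemize}
\end{thm}
\Proof Let $L_0,L_1,\ldots$ be the levels from $v$ in $G[C\cup\{v\}]$. Their union is large, so some $L_r$ is large; and $r\ge2$, since $G$ is locally small. For each $z\in L_r$ choose a neighbour $g(z)\in L_{r-1}$.

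The small subsets of $L_r$ form a proper ideal, so there is an ultrafilter $q$ on $L_r$ that contains no small set. Let
$$p=\{A\subseteq V(G): g^{-1}(A)\in q\}.$$
This is an ultrafilter on $V(G)$, and so $D(p)$ is small.
\\
\\
(1) {\em There are leads $(g_n,A_n)$ for $n=1,2,\ldots$, with $g_n\in L_{r-1}$ and $A_n\subseteq L_r\setminus D(p)$, such that, writing $E_n=F(g_n,A_n)$, for all $m<n$
\begin{itemize}
\item $A_n$ is anticomplete to $E_m\cup\{g_m\}$; and
\item $g_n$ has no neighbour in $E_m$.
\end{itemize}}
\noindent
Suppose that we have chosen the first $n-1$ leads, and let $E=E_1\cup\cdots\cup E_{n-1}$. The set
$$Z=D(p)\cup N[E\cup\{g_1,\ldots,g_{n-1}\}]$$
is small. Let $U$ be the union of the large components of $L_r\setminus Z$. Then $L_r\setminus U$ is small, so $U\in q$. For each $e\in E$ we have $e\notin D(p)$, and so the set of $z\in L_r$ such that $g(z)$ is nonadjacent to $e$ belongs to $q$. Since $E$ is finite, there exists $z\in U$ such that $g(z)$ has no neighbour in $E$. Let $g_n=g(z)$, and let $A_n$ be the component of $L_r\setminus Z$ that contains $z$. This proves (1).

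\bigskip

The vertices $g_n$ are distinct, because if $m<n$ then $g_n$ has a neighbour in $A_n$ and $g_m$ does not. Apply \ref{star} to them, in $G[C\cup\{v\}]$, and let $S$ be the union of the $k+1$ paths it gives. Let the ends of these paths in $L_{r-1}$ be $g_{n_1},\ldots,g_{n_k}$, where $n_1<\cdots<n_k$, and let $(h_i,B_i)=(g_{n_i},A_{n_i})$.

Every vertex of $S$ different from $h_1,\ldots,h_k$ lies in $L_0\cup\cdots\cup L_{r-2}$, and so has no neighbour in $L_r$. If $i<j$, then by (1), $F_j\subseteq B_j$ is anticomplete to $F_i\cup\{h_i\}$, and $h_j$ has no neighbour in $F_i$. This proves \ref{branch}.~\bbox

Let $T$ be a finite rooted tree. Let us say a lead $(v,C)$ {\em grows} $T$ if there is a finite set $F\subseteq C$ such that $G[F\cup\{v\}]$ is the union of a subdivision of $T$ and a path from $v$ to its root, where the path has only the root in common with the subdivision. Let $T(k,d)$ be the rooted tree in which every vertex at distance less than $d$ from the root has $k$ children, and the vertices at distance $d$ have none.

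\begin{thm}\label{grow}
If $G$ is tame and has no infinite clique, then every lead grows $T(k,d)$, for all $k\ge1$ and $d\ge0$.
\end{thm}
\Proof We use induction on $d$. When $d=0$ we may take $F=\emptyset$. Let $d>0$, and for each lead $(h,B)$ choose $F(h,B)$ showing that it grows $T(k,d-1)$. Apply \ref{branch} to a lead $(v,C)$. The union of $V(S)$ and the sets $F(h_i,B_i)\;(1\le i\le k)$ induces a subdivision of $T(k,d)$ with root $u$, together with a path from $v$ to $u$. This proves \ref{grow}.~\bbox

\noindent{\bf Proof of \ref{main2}.}\ \ The hypotheses are inherited by induced subgraphs with uncountable chromatic number. So by \ref{local} and \ref{union}, it is enough to find a subdivision of each locally finite tree $T$ with no double ray. By \ref{tame} we may assume that $G$ is tame.

By attaching a ray to $T$ if it is finite, we may assume that $T$ is infinite. By K\"onig's lemma it has a ray $R$, with vertices $t_1,t_2,\ldots$ in order. Every component of $T\setminus V(R)$ is finite, since otherwise K\"onig's lemma would give a double ray. Root each such component at its vertex with a neighbour in $R$. For each $n$, choose $k_n\ge1$ and $d_n$ such that at most $k_n$ of these components attach to $t_n$, and each of them is a rooted subtree of $T(k_n,d_n)$.

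Choose a lead $(v_1,C_1)$. For $n=1,2,\ldots$, apply \ref{branch} to $(v_n,C_n)$ with $k=k_n+1$, choosing each $F(h,B)$ to show that $(h,B)$ grows $T(k_n,d_n)$; this is possible by \ref{grow}. Let $u_n$ be the vertex $u$ that we obtain, let $W_n=V(S)\cup F_1\cup\cdots\cup F_{k-1}$, and let $(v_{n+1},C_{n+1})=(h_k,B_k)$.

Then $W_n$ induces a tree. It consists of a path from $v_n$ through $u_n$ to $v_{n+1}$, where $u_n\neq v_{n+1}$, and $k_n$ subdivisions of $T(k_n,d_n)$, each joined to $u_n$ by a path from its root. All later sets $W_m$ are included in $C_{n+1}\cup\{v_{n+1}\}$, and $C_{n+1}$ is anticomplete to $W_n\setminus\{v_{n+1}\}$. Hence the union of the sets $W_n$ induces a tree, and this tree contains a subdivision of $T$ in which $u_n$ represents $t_n$ for each $n$. This proves \ref{main2}.~\bbox

\section{Burling graphs}

We will recognize Burling graphs by means of the following theorem of Pournajafi and Trotignon.

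\begin{thm}\label{axioms}
{\rm\cite{pt}} Let $S$ be a nonempty finite set. Let $\prec$ be a strict partial order on $S$, and let $\to$ be a relation on $S$ with no directed cycle, such that for all $x,y,z\in S$:
\begin{itemize}
\item if $x\prec y$ and $x\prec z$, then $y,z$ are equal or comparable under $\prec$;
\item if $x\to y$ and $x\to z$, then $y,z$ are equal or comparable under $\prec$;
\item if $x\to y$ and $x\prec z$, then $y\prec z$; and
\item if $x\to y$ and $y\prec z$, then $x\to z$ or $x\prec z$.
\end{itemize}
Then the graph on $S$ in which $x,y$ are adjacent if $x\to y$ or $y\to x$ is a Burling graph.
\end{thm}

The same paper describes Burling graphs by a rooted tree, in which a vertex may choose a branch starting at one of its siblings. We will use a transfinite tree in which every branch is chosen. The bound on the chromatic number is a diagonal argument, of a kind familiar from the theory of non-special trees.

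\bigskip

\noindent{\bf Proof of \ref{main3}.}\ \ By a {\em word} we mean a sequence indexed by an ordinal less than $\kappa^+$. For $\xi<\kappa^+$, let $A_\xi$ be the set of all words whose terms belong to $\bigcup_{\eta<\xi}A_\eta$; thus $A_0$ consists of the empty word. Let $A$ be the union of all the sets $A_\xi$. Then $|A|\le2^\kappa$. Since $\kappa^+$ is regular, $A$ is precisely the set of words with terms in $A$. The {\em rank} of $s\in A$ is the least $\xi$ with $s\in A_\xi$, and every term of $s$ has smaller rank than $s$. We write $u\cat s$ for the concatenation of $u$ and $s$, and $\langle s\rangle$ for the word whose only term is $s$.

Let $V$ be the set of members of $A$ whose length is a successor ordinal. Each $x\in V$ can be written uniquely as $u\cat\langle s\rangle$ with $u,s\in A$. For this $x$, and $y\in V$, define
\begin{itemize}
\item $x\to y$ if $y=u\cat s'$ for some nonempty initial segment $s'$ of $s$ (possibly $s'=s$); and
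\item $x\prec y$ if $y$ is a proper initial segment of $x$.
\end{itemize}
Let $G$ have vertex set $V$, where $x,y$ are adjacent if $x\to y$ or $y\to x$.
\\
\\
(1) {\em Every finite induced subgraph of $G$ is a Burling graph.}
\\
\\
We check the hypotheses of \ref{axioms}. Let $x=u\cat\langle s\rangle$. If $x\to y$, then the last term of $y$ is a term of $s$, and so has smaller rank than the last term of $x$. Thus $\to$ has no directed cycle.

The first two conditions hold because any two initial segments of a word are equal or comparable. For the third, if $x\prec z$ then $z$ is an initial segment of $u$, and hence a proper initial segment of every $y$ with $x\to y$. For the fourth, let $x\to y$ and $y\prec z$. Then $z$ is an initial segment of $u\cat s$. If it is an initial segment of $u$ then $x\prec z$, and otherwise $x\to z$. This proves (1).
\\
\\
(2) {\em $\chi(G)>\kappa$.}
\\
\\
Suppose that $G$ is coloured with $\kappa$ colours. Say a colour is {\em dead} at $u\in A$ if it is not given to any vertex that properly extends $u$. If a colour is dead at $u$, it is dead at every extension of $u$.

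Start with the empty word, and consider the colours one at a time, taking unions at limit stages. If the current colour is dead at some extension of the current word, move to such an extension. There are only $\kappa$ stages, so we finish with a word $u\in A$. Every colour that is dead at some extension of $u$ is dead at $u$.

Now start from $u$, and consider in the same way the colours that are not dead at $u$. None of them is dead at any extension of $u$, so at each stage we can extend the current word properly, to a vertex with the current colour. We finish with a word $u\cat s$, where $s\in A$. Every colour that is not dead at $u$ is given to a vertex $u\cat s'$, for some nonempty initial segment $s'$ of $s$.

The vertex $u\cat\langle s\rangle$ is adjacent to all these vertices. But it properly extends $u$, so its own colour is not dead at $u$, a contradiction. This proves (2), and hence proves \ref{main3}.~\bbox

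\noindent{\bf Proof of \ref{classify}.}\ \ The graph of \ref{main3} is triangle-free, since Burling graphs are. If it contains a subdivision of $H$, then that subdivision is a Burling graph. This proves ``only if''.

For the converse, let $G$ have finite clique number and infinite chromatic number. Choose $k$ such that $B_k$ contains a subdivision of $H$ and $G$ has clique number at most $k$; this is possible since each $B_k$ is contained in the next. By the theorem of de Bruijn and Erd\H{o}s~\cite{dbe}, the finite induced subgraphs of $G$ have unbounded chromatic number. By \ref{walczak}, one of them contains $B_k$ or a subdivision of $H$, and in either case $G$ contains a subdivision of $H$. This proves \ref{classify}.~\bbox

For example, if $H$ is obtained from $K_4$ by subdividing each edge once, then no subdivision of $H$ is a Burling graph~\cite{chalopin}. So triangle-free graphs that contain no subdivision of this ten-vertex graph can have arbitrarily large infinite chromatic number.

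\section{Arcs in the plane}

An {\em arc} is a homeomorphic image of $[0,1]$. A {\em triod} is the union of three arcs that have a common end and are otherwise disjoint. We need a theorem of Moore:

\begin{thm}\label{moore}
{\rm\cite{moore}} Every family of pairwise disjoint triods in the plane is countable.
\end{thm}

\noindent{\bf Proof of \ref{main4}.}\ \ Let $G$ be the intersection graph, and suppose that $\chi(G)$ is uncountable. By \ref{local} we may assume that $G$ is locally small. Take a maximal family of pairwise disjoint triods, each included in the union of two arcs of $V(G)$. By \ref{moore}, there is a countable set $M\subseteq V(G)$ whose union includes all these triods. Let $X=V(G)\setminus N[M]$. Then $X$ is large. The arcs in $X$ are disjoint from the chosen triods, and so by maximality, the union of two of them never includes a triod.

Let $a\in X$, and let $Z$ be a countable dense subset of $a$ that contains both its ends. We claim that every neighbour $b\in X$ of $a$ meets $Z$. Suppose not. Then $b$ is not a subarc of $a$, so some subarc of $b$ has one end $y$ in $a$ and is otherwise disjoint from $a$. Since $y\notin Z$, it is not an end of $a$. But then $a\cup b$ includes a triod, a contradiction.

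Each point of $Z$ lies in only finitely many of the arcs, because $G$ has no infinite clique. So $a$ has only countably many neighbours in $X$. It follows that every component of $X$ is countable, and so $X$ is small, a contradiction. This proves \ref{main4}.~\bbox

\section{Double rays}

The second question of the introduction is not completely settled. In the proof of \ref{branch}, the vertex $g_n$ is chosen with no neighbours in the branches already built, and this uses that those branches are finite. That is why \ref{main2} allows only one infinite branch in each component. We have not been able to decide the following, even for triangle-free graphs, and even when the tree is a double ray:

\begin{thm}\label{question}
{\bf Question:} Does every graph with finite clique number and uncountable chromatic number contain a subdivision of every countable tree?
\end{thm}

\end{document}
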